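\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title{Resolvent compactification of Koopman generators\\ without spurious eigenpairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannakis and Valva showed that the Koopman generator of a measure-preserving ergodic flow is a strong resolvent limit of skew-adjoint operators with compact resolvent. Convergence of this kind does not control individual eigenpairs. We prove that the approximants can be chosen so that \emph{all} of their eigenpairs are approximate Koopman eigenpairs, with residuals tending to zero uniformly in the index and along every orbit. The eigenfunctions are continuous and asymptotically of unit modulus, and every true Koopman eigenpair is recovered in the limit. We also determine exactly which spectra such approximants can have. For an aperiodic flow, it is necessary and sufficient that the eigenfrequencies become dense and that the resolvents are not Hilbert--Schmidt. In particular, the trace-class resolvents of Giannakis and Valva always have spurious eigenpairs. Finally, we give an explicit kernel construction with a priori $L^2$ bounds for every eigenpair, whose low-frequency modes are obtained from trajectory data in a single limit.

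\medskip
\noindent\emph{Keywords}: Koopman operators, measure-preserving flows, spectral approximation, spurious eigenpairs, kernel methods
\end{abstract}

\section{Introduction}

A measure-preserving flow acts on square-integrable observables through a unitary group $U^t=e^{tV}$. When the generator $V$ has an eigenbasis, every observable is a superposition of modes that rotate at constant speed along orbits. A mixing flow has no nonconstant modes of this kind. Much of applied Koopman theory is concerned with finding substitutes for them.

Giannakis and Valva \cite{GV} obtain substitutes by smoothing the resolvent of $V$ with a Markov kernel. Their main result \cite[Theorem~3.5]{GV} provides real, skew-adjoint operators $V_{z,\tau}$ with compact resolvent that annihilate constants and converge to $V$ in strong resolvent sense as $\tau\to0^+$. As they point out, this does not make any particular eigenpair of $V_{z,\tau}$ dynamically meaningful. They therefore test eigenpairs a posteriori \cite[Section~3.5]{GV}, and they leave the exclusion of spurious eigenvalues open \cite[Remark~2.3]{GV}.

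For an aperiodic flow the spectrum of $V$ is all of $i\R$, so the location of an imaginary eigenvalue cannot reveal whether it is spurious. The relevant quantity is the residual $\|(V-i\omega)\psi\|$ of an eigen\emph{pair} $(\omega,\psi)$. In this paper, we construct approximants with all the properties of \cite[Theorem~3.5]{GV} whose residuals tend to zero uniformly, and we characterize their spectra.

\subsection{Review of related work}

Strong resolvent approximation of $V$ by kernel smoothing goes back to Das, Giannakis, and Slawinska \cite{DGS}, whose approximants are compact. The physics-informed scheme of \cite{GV2}, which followed \cite{GV}, gives approximants with compact resolvent that converge in an iterated limit. Spectral measures are also approximated by periodic discretizations \cite{GMCM} and by measure-preserving dynamic mode decomposition (DMD) \cite{Colbrook}.

Other methods control selected eigenpairs. Residual DMD \cite{CT} computes residuals and discards the eigenpairs for which they are large. Rigged DMD \cite{CDH} and the algorithms of \cite{CMS} produce approximate eigenfunctions at chosen spectral points, and delay-coordinate kernels recover the point spectrum \cite{DG}. We know of no earlier approximation with compact resolvent that has a uniform residual bound on its entire eigenbasis.

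In operator theory, von Neumann's proof of the Weyl--von Neumann theorem \cite{vN} gives a basis with uniformly small residuals by cutting the spectrum into short intervals. The resulting diagonal operator does not have compact resolvent. Closest to our Theorem~\ref{thm:basis} is a theorem of M\"uller and Tomilov \cite[Theorem~1.2]{MT}, extending Stout \cite{Stout}. It says that any sequence in the essential numerical range of a tuple of bounded operators is a diagonal of that tuple, up to any prescribed non-summable errors. Applied to finitely many $U^t$, it gives an $L^2$ estimate like Theorem~\ref{thm:basis}(iii) at those times. We borrow from \cite{MT} the strategy of spending a divergent series of tolerances to force completeness. Further arguments are needed for the unbounded generator, for estimates in the supremum norm, and for convergence of the approximants.

\subsection{Contributions of this work}

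\begin{enumerate}
\item \emph{Convergence of all eigenpairs.} For every aperiodic ergodic flow we construct operators $V_\tau$, with the five properties of \cite[Theorem~3.5]{GV}, whose $L^2$-normalized eigenfunctions are continuous and satisfy
\[
\sup_l\|(V-i\omega_{l,\tau})\psi_{l,\tau}\|_\infty\to0,\qquad \sup_l\|\psi_{l,\tau}\|_\infty\to1 .
\]
Every Koopman eigenpair is a limit of eigenpairs of $V_\tau$, and $V-V_\tau$ tends to zero in norm on every bounded frequency band of $V_\tau$ (Theorem~\ref{thm:main}).

\item \emph{Necessary and sufficient conditions.} Prescribed eigenfrequencies are realized by such a family if and only if they become dense and $\sum_l(1+\omega_{l,\tau})^{-2}=\infty$ for small $\tau$. For a single operator, prescribed residual bounds $r_l>0$ are attainable if and only if $\sum_l r_l^2/(1+\omega_l)^2=\infty$. The criterion is the same in $L^2$ and in the supremum norm (Theorem~\ref{thm:basis}).

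\item \emph{Explicit kernel construction.} The preceding results are existence theorems. For $L^2$ residuals we also give an explicit construction from a single kernel, with residual at most $\tau$ for every eigenpair and an $O(\tau)$ forecast error (Theorem~\ref{thm:kernel}). At fixed $\tau$, its low-frequency modes are recovered from one trajectory in a single limit (Proposition~\ref{prop:data}).

\item \emph{Consequences for the operators of \cite{GV}.} The residuals of $V_{z,\tau}$ are unbounded for every aperiodic flow, every kernel, and every $\tau$. After a unitary change of basis, however, all of its eigenfunctions pass the finite-time test of \cite{GV} (Corollary~\ref{cor:GV}).
\end{enumerate}

\subsection{Plan of the paper}

Section~\ref{sec:problem} fixes the setting and lists the properties to be achieved. Section~\ref{sec:theory} contains the main theorem and its proof. Section~\ref{sec:kernel} describes the kernel construction and its data-driven approximation. Examples follow in Section~\ref{sec:examples}, and Section~\ref{sec:conclusions} concludes.

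\section{Problem statement}\label{sec:problem}

\subsection{Dynamical system}

We use the setting of \cite{GV}. Thus $\Phi^t$ is a continuous flow on a metric space, $\mu$ is an ergodic invariant Borel probability measure with support $X$, and $M\supseteq X$ is compact and forward-invariant. Throughout, the flow is \emph{aperiodic}, meaning that its fixed and periodic points form a null set. By ergodicity, this only excludes measures carried by one fixed point or one closed orbit. In those cases $V$ already has compact resolvent and needs no approximation.

Let $H=L^2(\mu)$, with inner product conjugate-linear in the first argument, and let $V$ be the generator of $U^tf=f\circ\Phi^t$. For $I\subseteq\R$ we write $E(I)$ for the spectral projection of $V/i$. Complex conjugation $f\mapsto f^*$ maps $E(I)H$ onto $E(-I)H$. We put $H_+=E((0,\infty))H$. By ergodicity, the eigenvalues of $V$ are simple and its normalized eigenfunctions have modulus one almost everywhere.

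The symbol $\|\cdot\|_\infty$ denotes the maximum norm on $C(M)$. The operators $U^t$, $t\ge0$, form a strongly continuous contraction semigroup on $C(M)$. We write $V$ for its generator too, and $\cC$ for its domain, normed by $\|f\|_\cC=\|f\|_\infty+\|Vf\|_\infty$. The image of $\cC$ in $H$ is dense, lies in $D(V)$, and is invariant under the semigroup. It is therefore a core for $V$ \cite[Proposition~II.1.7]{EN}.

\subsection{Compactifications and their eigenpairs}

A family $(\psi_l)$ in $H$ is \emph{admissible} if the functions $\bm1,\psi_l,\psi_l^*$ together are orthonormal. By its \emph{span} we mean the closed span of all these functions. If the span is $H$, we have an \emph{admissible basis}. A \emph{frequency sequence} is a sequence $0\le\omega_1\le\omega_2\le\cdots$ tending to infinity. An admissible basis and a frequency sequence define a diagonal operator
\begin{equation}\label{eq:diag}
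V'\bm1=0,\qquad V'\psi_l=i\omega_l\psi_l,\qquad V'\psi_l^*=-i\omega_l\psi_l^*,
\end{equation}
which we call a \emph{compactification}. It is skew-adjoint, has compact resolvent, is real, and annihilates constants. These are properties (P1)--(P4) of \cite{GV}.

Let $(V_\tau)_{\tau>0}$ be compactifications with eigenpairs $(\omega_{l,\tau},\psi_{l,\tau})$ and spectral projections $E_\tau(I)$. We consider the following properties as $\tau\to0^+$. The first is the remaining property proved in \cite{GV}. An expression that applies $V$ outside its domain has norm $+\infty$.
\begin{enumerate}[label=(P\arabic*),start=5]
\item $V_\tau\to V$ in strong resolvent sense; equivalently, $e^{tV_\tau}\to U^t$ strongly for every $t$.
\item If $V\xi=i\lambda\xi$ with $\lambda>0$ and $\|\xi\|_H=1$, there are indices $l(\tau)$ with $\omega_{l(\tau),\tau}\to\lambda$ and $|\langle\xi,\psi_{l(\tau),\tau}\rangle|\to1$.
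\item $\|(V-V_\tau)E_\tau([-\Omega,\Omega])\|\to0$ for every $\Omega>0$.
\item $\sup_l\|(V-i\omega_{l,\tau})\psi_{l,\tau}\|_H\to0$.
\item The $\psi_{l,\tau}$ have representatives in $\cC$ with $\sup_l\|\psi_{l,\tau}\|_\infty\to1$ and, for every $T>0$,
\[
\sup_l\ \sup_{0\le t\le T}\|U^t\psi_{l,\tau}-e^{i\omega_{l,\tau}t}\psi_{l,\tau}\|_\infty\to0 .
\]
\end{enumerate}
Property (P6) says that no Koopman eigenpair is missed, and (P8) that no eigenpair is spurious. Property (P7) controls arbitrary superpositions of eigenfunctions from a bounded band. Property (P9) gives approximate periodicity along every orbit in $M$. It also makes the eigenfunctions asymptotically of unit modulus, because a unit vector satisfies
\[
\bigl\|\,|\psi|-1\bigr\|_H^2=2-2\|\psi\|_{L^1(\mu)}\le2-2/\|\psi\|_\infty .
\]

We will use two consequences of Duhamel's formula. First, in either $H$ or $C(M)$,
\begin{equation}\label{eq:duh1}
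\|U^t\psi-e^{i\omega t}\psi\|\le t\,\|(V-i\omega)\psi\|,\qquad t\ge0 .
\end{equation}
Second, if $F\subset D(V)$ is spanned by finitely many eigenvectors of $V'$, then
\begin{equation}\label{eq:duh2}
\|(U^t-e^{tV'})f\|_H\le|t|\,\|(V-V')|_F\|\,\|f\|_H+2\dist(f,F),\qquad f\in H.
\end{equation}

We will also correct small defects in orthogonality as follows. Admissibility of $\psi_1,\dots,\psi_m$ is equivalent to orthonormality of the real functions
\[
\bm1,\ \sqrt2\re\psi_1,\ \sqrt2\im\psi_1,\ \dots,\ \sqrt2\re\psi_m,\ \sqrt2\im\psi_m .
\]
Call a sequence of families of fixed size \emph{asymptotically admissible} if the Gram matrices of these lists tend to the identity. The Gram--Schmidt procedure then makes the families admissible by means of triangular matrices that tend to the identity. It leaves an admissible initial segment unchanged. If an initial segment is bounded in $\cC$, or in the graph norm of $V$ on $H$, it changes by $o(1)$ in that norm.

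\section{Compactification framework}\label{sec:theory}

We build eigenfunctions first on a torus, where exact calculations are possible, and then transplant them to $M$. The proofs of the three lemmas below are given in Sections~\ref{sec:pf-transplant}--\ref{sec:pf-block}.

\subsection{Transplanting torus rotations}

Give $\T^n=(\R/2\pi\mathbb Z)^n$ its normalized Haar measure. For $\bm\omega\in\R^n$, let $D$ be the generator on $C(\T^n)$ of the rotation $\theta\mapsto\theta+t\bm\omega$, and let $\cD$ be its domain. The rotation need not be ergodic.

\begin{lemma}\label{lem:transplant}
There are linear contractions $L_\nu:C(\T^n)\to C(M)$, $\nu\in\mathbb N$, that commute with complex conjugation and have the following properties.
\begin{enumerate}[(i)]
\item If $u\in\cD$, then $L_\nu u\in\cC$ and $\|VL_\nu u-L_\nu Du\|_\infty\le\|u\|_\infty/\nu$.
\item For $u,v\in C(\T^n)$, as $\nu\to\infty$ we have $\langle L_\nu u,L_\nu v\rangle\to\langle u,v\rangle$, and $L_\nu u\to(\int u)\bm1$ weakly in $H$.
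\end{enumerate}
\end{lemma}

With $n=1$, the functions $L_\nu e^{i\theta}$ form a weakly null Weyl sequence at any chosen frequency. This recovers the classical fact that $\sigma(V)=i\R$, and shows that
\begin{equation}\label{eq:infinite}
\dim E(I)H=\infty\quad\text{for every interval $I$ of positive length.}
\end{equation}

\subsection{Bases with prescribed residuals}

To make an orthonormal family complete, we add small multiples $\alpha_lg$ of a missing real direction $g$ to many approximate eigenfunctions. This adds $\alpha_k\alpha_l$ to their inner products. The next lemma cancels that error in advance. Its essential feature is that the cost to the $l$th function, in the supremum norm, depends only on $\alpha_l$ and $\omega_l$.

\begin{lemma}\label{lem:model}
There is an absolute constant $s\in(0,1/10]$ with the following property. Let $0\le\omega_1\le\dots\le\omega_n$ be the entries of $\bm\omega$, and let $\alpha_l\ge0$ satisfy $\sum_l\alpha_l^2=s^2$. Then there are real functions $e_l\in\cD$ of mean zero with
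\[
\|e_l\|_\infty\le2\alpha_l,\qquad\|De_l\|_\infty\le2\alpha_l(1+\omega_l),
\]
such that the functions $v_l=e^{i\theta_l}+e_l$ satisfy, for all $k,l$,
\[
\langle v_k,v_l\rangle=\delta_{kl}-\alpha_k\alpha_l,\qquad\langle v_k^*,v_l\rangle=-\alpha_k\alpha_l .
\]
\end{lemma}

\begin{theorem}\label{thm:basis}
Let $(\omega_l)$ be a frequency sequence, let $a_l>0$, and let $T>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\sum_la_l^2=\infty$.
\item Some admissible basis satisfies $\|(V-i\omega_l)\psi_l\|_H\le a_l(1+\omega_l)$ for all $l$.
\item Some admissible basis satisfies $\sup_{0\le t\le T}\|U^t\psi_l-e^{i\omega_lt}\psi_l\|_H\le a_l$ for all $l$.
\item Every finite, possibly empty, admissible family in $\cC$ can be completed to an admissible basis by adjoining $\psi_1,\psi_2,\ldots\in\cC$ that satisfy
\begin{equation}\label{eq:three}
\begin{gathered}
\|\psi_l\|_\infty\le1+a_l,\qquad\|(V-i\omega_l)\psi_l\|_\infty\le a_l(1+\omega_l),\\
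\sup_{0\le t\le T}\|U^t\psi_l-e^{i\omega_lt}\psi_l\|_\infty\le a_l .
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iv) implies (ii) and (iii).

\emph{Each of (ii) and (iii) implies (i).} Suppose that $\sum_la_l^2<\infty$, and define $V'$ by \eqref{eq:diag}. Put $R=(1-V)^{-1}$ and $R'=(1-V')^{-1}$. Under (ii), the vector
\[
(R-R')\psi_l=\frac{R(V-i\omega_l)\psi_l}{1-i\omega_l}
\]
has norm at most $\sqrt2a_l$. The same bound holds for $\psi_l^*$, and $(R-R')\bm1=0$. Thus $R-R'$ is Hilbert--Schmidt and $R$ is compact, contrary to \eqref{eq:infinite}.

Under (iii), put $h(\omega)=\int_0^Te^{i\omega t}\,dt$. Then $\|(h(V/i)-h(V'/i))\psi_l\|_H\le Ta_l$, so this difference of real operators is again Hilbert--Schmidt. As $h$ vanishes at infinity, $h(V'/i)$ is compact, and hence so is $h(V/i)$. Since $h$ is continuous and $h(0)\ne0$, this contradicts \eqref{eq:infinite}.

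\emph{(i) implies (iv).} We adjoin the $\psi_l$ in consecutive finite blocks. Suppose that those with $l<l_0$ have been chosen, and let $F$ be the span of the family so far. Let $f\in\cC$ be real with $\dist(f,F)>0$. We claim that the next block can be chosen to satisfy \eqref{eq:three} and to give a new span $F'$ with
\begin{equation}\label{eq:progress}
\dist(f,F')^2\le(1-s^2)\dist(f,F)^2 .
\end{equation}

Let $g\in\cC$ be the normalized component of $f$ orthogonal to $F$, which is real. Put $C=5+2\|g\|_\cC$. By (i), there is a block $B=\{l_0,\dots,l_1\}$ with $\beta^2:=\sum_{l\in B}a_l^2\ge C^2s^2$. Set $\alpha_l=sa_l/\beta\le a_l/C$. Apply Lemmas~\ref{lem:transplant} and~\ref{lem:model} with $\bm\omega=(\omega_l)_{l\in B}$, and consider
\[
\psi_l^\nu=L_\nu v_l+\alpha_lg,\qquad l\in B .
\]
These functions are bounded in $\cC$, and $L_\nu v_l\to0$ weakly. By Lemma~\ref{lem:model},
\[
\langle\psi_k^\nu,\psi_l^\nu\rangle\to\delta_{kl},\qquad\langle(\psi_k^\nu)^*,\psi_l^\nu\rangle\to0,
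\]
and the projections of the $\psi_l^\nu$ onto $F$ tend to zero. The enlarged family is therefore asymptotically admissible. Orthonormalization turns its new members into
\[
\psi_l=u_l+d_l+o(1)\quad\text{in }\cC,\qquad u_l=L_\nu e^{i\theta_l},\qquad d_l=L_\nu e_l+\alpha_lg .
\]
Here $\|u_l\|_\infty\le1$ and $\|(V-i\omega_l)u_l\|_\infty\le1/\nu$, while
\[
\|d_l\|_\infty\le\tfrac12(C-1)\alpha_l,\qquad\|Vd_l\|_\infty\le\tfrac12(C-1)\alpha_l(1+\omega_l)+o(1).
\]
Since $(C-1)\alpha_l<a_l$, all three bounds in \eqref{eq:three} hold for large $\nu$. For the last one, apply \eqref{eq:duh1} to $u_l$ and the triangle inequality to $d_l$. Moreover, $\langle g,\psi_l\rangle\to\alpha_l$, so the squared norm of the projection of $g$ onto $F'$ tends to $2s^2$. This proves \eqref{eq:progress} for large $\nu$.

Now let $f$ run through a sequence of real functions in $\cC$ with dense linear span in $H$, in which each term occurs infinitely often. Skip a term if it already lies in $F$. Since $\dim H=\infty$, infinitely many blocks are added, so every index is used. By \eqref{eq:progress}, the resulting family is complete.
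\end{proof}

In particular, the residuals of a compactification are never square-summable. They can, however, be arbitrarily small in $\ell^q$ for any $q>2$: take $\omega_l=\sqrt{\log l}$ and $a_l(1+\omega_l)=\epsilon l^{-1/2}$.

\subsection{Spectral convergence}

Small individual residuals do not control superpositions of many eigenfunctions. To obtain convergence, we start the basis with a finite family for which a bound holds in operator norm.

\begin{lemma}\label{lem:block}
Let $\epsilon>0$ and let $\mathcal F\subset H$ be finite. Let $\xi_1,\dots,\xi_r$, with $r\ge0$, be normalized Koopman eigenfunctions with distinct positive eigenfrequencies $\lambda_1,\dots,\lambda_r$. Then there are an admissible family $\psi_1,\dots,\psi_J$ in $\cC$ and positive numbers $\lambda_{r+1},\dots,\lambda_J$ with the following properties. Here $F$ is the span of the family, and $\Lambda$ is defined on $F$ as in \eqref{eq:diag}, with frequencies $\lambda_j$.
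\begin{enumerate}[(a)]
\item $\|\psi_j\|_\infty\le1+\epsilon$ and $\|(V-i\lambda_j)\psi_j\|_\infty\le\epsilon$ for all $j$.
\item $\|(V-\Lambda)|_F\|<\epsilon$; $\dist(f,F)<\epsilon$ for $f\in\mathcal F$; and $\|\psi_j-\xi_j\|_H<\epsilon$ for $j\le r$.
\end{enumerate}
\end{lemma}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
For each $\tau>0$, let $(\omega_{l,\tau})_l$ be a frequency sequence. Consider the conditions
\begin{align}
&\lim_{\tau\to0^+}\inf_l|\omega_{l,\tau}-\lambda|=0\quad\text{for every }\lambda>0,\tag{D}\label{eq:D}\\
&\sum_l(1+\omega_{l,\tau})^{-2}=\infty\quad\text{for all sufficiently small }\tau.\tag{N}\label{eq:N}
\end{align}
\begin{enumerate}[(i)]
\item Compactifications with these frequencies that satisfy \textup{(P5)} exist if and only if \eqref{eq:D} holds. They can then be chosen to satisfy \textup{(P6)}, \textup{(P7)}, and \textup{(P9)} as well.
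\item Compactifications with these frequencies that satisfy \textup{(P5)} and \textup{(P8)} exist if and only if \eqref{eq:D} and \eqref{eq:N} hold. They can then be chosen to satisfy all of \textup{(P1)--(P9)}, together with
\begin{equation}\label{eq:sup}
\sup_l\|(V-i\omega_{l,\tau})\psi_{l,\tau}\|_\infty\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:N} says that the resolvents are not Hilbert--Schmidt. Neither condition depends on the flow. For example, $\omega_{l,\tau}=\tau l^b$ satisfies \eqref{eq:D} for every $b>0$, and satisfies \eqref{eq:N} exactly when $b\le1/2$.

\begin{proof}
\emph{Necessity.} Under (P5), $h(V_\tau/i)\to h(V/i)$ strongly for every bounded continuous $h$. If $h$ is a bump function near $\lambda$, the limit is nonzero by \eqref{eq:infinite}. This gives \eqref{eq:D}. Under (P8), all residuals are at most $1$ for small $\tau$. Theorem~\ref{thm:basis} with $a_l=(1+\omega_{l,\tau})^{-1}$ then gives \eqref{eq:N}.

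\emph{Sufficiency.} Fix a dense sequence in $H$ and an enumeration of the positive Koopman eigenfrequencies. For each $n$, apply Lemma~\ref{lem:block} with $\epsilon=1/n$, the first $n$ terms of the dense sequence, and the first $n$ eigenfrequencies (all of them, if there are fewer). Let $F_n$ be the span of the resulting family.

By \eqref{eq:D}, an open interval in $(0,\infty)$ contains any prescribed number of the $\omega_{l,\tau}$ once $\tau$ is small. We can therefore choose $\tau_1>\tau_2>\cdots\to0$ with the following property. For $\tau\le\tau_n$, the members $\psi_j$ of the $n$th family can be matched to distinct indices $l(j)$ with $|\omega_{l(j),\tau}-\lambda_j|\le1/n$. In case (ii), we also require the series in \eqref{eq:N} to diverge for $\tau\le\tau_1$.

For $\tau_{n+1}<\tau\le\tau_n$, put $\psi_{l(j),\tau}=\psi_j$. For the unmatched indices, set
\[
a_l=\frac1n\quad\text{in case (i)},\qquad a_l=\frac1{n(1+\omega_{l,\tau})}\quad\text{in case (ii)}.
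\]
Then decrease the finitely many $a_l$ with $\omega_{l,\tau}\le n$, keeping them positive, until the sum of $a_l(1+\omega_{l,\tau})$ over these indices is at most $1/n$. In both cases $\sum_la_l^2=\infty$. Theorem~\ref{thm:basis}(iv), applied to the unmatched frequencies with $T=n$, completes the basis and so defines $V_\tau$. For $\tau>\tau_1$, use any admissible basis in $\cC$.

For $\tau_{n+1}<\tau\le\tau_n$, all eigenfunctions have maximum norm at most $1+1/n$. The matched ones have residual at most $3/n$ in that norm. Together with \eqref{eq:duh1} and \eqref{eq:three}, this proves (P9), and in case (ii) it proves \eqref{eq:sup} and (P8). Property (P6) follows from Lemma~\ref{lem:block}(b).

Finally, $V-V_\tau$ has norm at most $2/n$ on $F_n$. Since $\dist(f,F_n)\to0$ for every $f\in H$, \eqref{eq:duh2} gives (P5). By the choice of the $a_l$, the norm of $V-V_\tau$ is also at most $2/n$ on the span of the unmatched eigenfunctions with $\omega_{l,\tau}\le n$. Hence $\|(V-V_\tau)E_\tau([-n,n])\|\le4/n$, which gives (P7).
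\end{proof}

\begin{remark}
Property (P5) cannot be strengthened to norm resolvent convergence, because $R=(1-V)^{-1}$ is not compact. Nor can (P7) and (P8) be merged into one bound for all unit bands. Suppose that a compactification $V'$, with resolvent $R'$ and projections $E'_m=E'([m,m+1))$, had $\sup_{m\in\mathbb Z}\|(V-V')E'_m\|<\infty$. Then
\[
\|(R-R')E'_m\|=\|R(V-V')E'_mR'\|=O\bigl((1+|m|)^{-1}\bigr).
\]
These bounds are square-summable and the $E'_m$ are mutually orthogonal. By the Cauchy--Schwarz inequality, the series of finite-rank operators $\sum_m(R-R')E'_m$ would converge in norm, and $R$ would be compact.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:transplant}}\label{sec:pf-transplant}

We use Rokhlin's lemma for aperiodic flows \cite{Lind}. For any $h,\delta>0$, it provides a set $Y$ such that $(y,r)\mapsto\Phi^r(y)$ identifies $Y\times[0,h)$ with a set of measure greater than $1-\delta$, called a tower. On the tower, $\mu$ is the product of a finite measure on $Y$ and Lebesgue measure. Every orbit is null, so $Y$ has no atoms. We may thus identify $Y$ with $[0,1]$, carrying a multiple of Lebesgue measure.

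Fix a dense sequence $(f_j)$ in $H$. For each $\nu$, fix a smooth probability density $\eta_\nu$, compactly supported in some interval $(0,t_\nu)$, with $\|\eta_\nu'\|_{L^1}\le1/\nu$. For $N\in\mathbb N$, define an $\R^n$-valued map by
\[
\Theta(y,r)=2\pi y\,(N,N^2,\dots,N^n)+r\bm\omega
\]
on the tower, and by $\Theta=0$ elsewhere. For $0\le t\le t_\nu$, we have $\Theta\circ\Phi^t=\Theta+t\bm\omega$ outside a set of measure at most $\delta+t_\nu/h$. For $m\in\mathbb Z^n\setminus\{0\}$, we have $|m\cdot(N,\dots,N^n)|\to\infty$. The Riemann--Lebesgue lemma in $y$ therefore gives
\[
\limsup_{N\to\infty}|\langle f_j,e^{im\cdot\Theta}\rangle|\le\sqrt\delta\,\|f_j\|_H .
\]
Choose $h$ large and $\delta$ small, and then $N$ large. By the theorems of Lusin and Tietze, $\Theta$ agrees with a continuous map $M\to\R^n$ outside a set of arbitrarily small measure. Reducing modulo $2\pi$, we obtain a continuous map $\Theta_\nu:M\to\T^n$ with
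\begin{align}
\mu\{\Theta_\nu\circ\Phi^t\ne\Theta_\nu+t\bm\omega\}&\le1/\nu\qquad(0\le t\le t_\nu),\label{eq:equiv}\\
|\langle f_j,e^{im\cdot\Theta_\nu}\rangle|&\le1/\nu\qquad(j\le\nu,\ 0<|m|\le\nu).\label{eq:equid}
\end{align}

Define
\[
L_\nu u(x)=\int_0^\infty\eta_\nu(t)\,u\bigl(\Theta_\nu(\Phi^tx)-t\bm\omega\bigr)\,dt,\qquad x\in M .
\]
This is a contraction into $C(M)$ that commutes with conjugation. For $r\ge0$,
\[
L_\nu u(\Phi^rx)=\int_0^\infty\eta_\nu(t-r)\,u\bigl(\Theta_\nu(\Phi^tx)-t\bm\omega+r\bm\omega\bigr)\,dt .
\]
If $u\in\cD$, this is differentiable at $r=0$, uniformly in $x$. The derivative is $L_\nu Du(x)$ plus a term bounded by $\|\eta_\nu'\|_{L^1}\|u\|_\infty$, which proves (i).

By \eqref{eq:equid} and density of trigonometric polynomials, $u\circ\Theta_\nu\to(\int u)\bm1$ weakly for every continuous $u$. Applied to $u^*v$, this also gives $\langle u\circ\Theta_\nu,v\circ\Theta_\nu\rangle\to\langle u,v\rangle$. By \eqref{eq:equiv} and Minkowski's inequality, $\|L_\nu u-u\circ\Theta_\nu\|_H\le2\nu^{-1/2}\|u\|_\infty$. This proves (ii). \qed

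\subsection{Proof of Lemma~\ref{lem:model}}\label{sec:pf-model}

We combine a low-pass filter with the duality argument that prescribes lacunary Fourier coefficients of a continuous function \cite{Banach}. Fix a real, even Schwartz function $\kappa$ with $\int\kappa(t)e^{i\omega t}\,dt=1$ for $|\omega|\le1$. Put
\[
A=\max(\|\kappa\|_{L^1},\|\kappa'\|_{L^1})\ge1,\qquad s=\frac1{10A}.
\]
Let $\mathcal E_l$ be the space of real $w\in C(\T^n)$ that depend only on $\theta_1,\dots,\theta_{l-1}$ and satisfy
\[
w(-\theta)=w(\theta),\qquad w(\theta+(\pi,\dots,\pi))=-w(\theta).
\]
Such functions have mean zero and are orthogonal to every $\sin\theta_k$.

We construct inductively $x_l=\rho_l\cos\theta_l-\alpha_lb_l$, with $b_l\in\mathcal E_l\cap\cD$, such that
\begin{equation}\label{eq:ind}
\begin{gathered}
1-\alpha_l\le\rho_l\le1,\qquad\|b_l\|_\infty\le1,\qquad\|Db_l\|_\infty\le1+\omega_l,\\
\langle x_k,x_l\rangle=\tfrac12\delta_{kl}-\alpha_k\alpha_l\qquad(k\le l).
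\end{gathered}
\end{equation}
The lemma then follows with $e_l=x_l-\cos\theta_l$, that is, $v_l=x_l+i\sin\theta_l$.

Suppose that $x_k$ has been constructed for $k<l$; these functions lie in $\mathcal E_l$. We first find $b_l$ satisfying the bounds in \eqref{eq:ind} and
\begin{equation}\label{eq:interp}
\langle x_k,b_l\rangle=\alpha_k\qquad(k<l).
\end{equation}
For $l=1$, take $b_1=0$. Otherwise, put $\Omega=1+\omega_l$ and
\[
Kw(\theta)=\int_\R\Omega\,\kappa(\Omega t)\,w(\theta+t\bm\omega)\,dt .
\]
The operator $K$ is symmetric on $L^2(\T^n)$ and maps $\mathcal E_l$ into $\mathcal E_l\cap\cD$. It satisfies $\|Kw\|_\infty\le A\|w\|_\infty$ and $\|DKw\|_\infty\le A\Omega\|w\|_\infty$. Since the frequencies are nondecreasing, $K\cos\theta_k=\cos\theta_k$ for $k<l$.

For a real sum $u=\sum_kd_k\cos\theta_k$, expansion gives $\|u\|_{L^2}^2=|d|^2/2$ and $\|u\|_{L^4}^4\le3\|u\|_{L^2}^4$, where $|d|$ is the Euclidean norm. By H\"older's inequality,
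\[
\|u\|_{L^1}\ge\|u\|_{L^2}^3/\|u\|_{L^4}^2\ge|d|/\sqrt6 .
\]
As $\rho_k\ge0.9$, it follows that for $c\in\R^{l-1}$,
\begin{equation}\label{eq:L1}
\Bigl\|\sum_{k<l}c_kKx_k\Bigr\|_{L^1}\ge\frac{0.9}{\sqrt6}|c|-A\sum_{k<l}|c_k|\alpha_k\ge\Bigl(\frac{0.9}{\sqrt6}-\frac1{10}\Bigr)|c|\ge0.26\,|c| .
\end{equation}
Consider the convex set
\[
\Gamma=\bigl\{(\langle Kx_k,w\rangle)_{k<l}:w\in\mathcal E_l,\ \|w\|_\infty\le1\bigr\}\subset\R^{l-1}.
\]
Its support function is the left side of \eqref{eq:L1}. To see this, take $w=\tanh(j\sum_kc_kKx_k)\in\mathcal E_l$ and let $j\to\infty$. The closure of $\Gamma$ thus contains the ball of radius $0.26$ about the origin. By convexity, $\Gamma$ itself contains the closed ball of radius $1/4$. Consequently there is $w\in\mathcal E_l$ with $\|w\|_\infty\le4s$ and $\langle Kx_k,w\rangle=\alpha_k$ for $k<l$. Since $4As<1$, the function $b_l=Kw$ satisfies \eqref{eq:interp} and the required bounds.

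Now put $\rho_l=\bigl(1-2\alpha_l^2(1+\|b_l\|_{L^2}^2)\bigr)^{1/2}$. Then $1\ge\rho_l\ge1-4\alpha_l^2\ge1-\alpha_l$. The function $\cos\theta_l$ is orthogonal to $\mathcal E_l$, so \eqref{eq:interp} and the choice of $\rho_l$ give the inner products in \eqref{eq:ind}. \qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:pf-block}

\emph{Step 1: a family in $D(V)$ satisfying (b).} Put $g_j=\xi_j$ for $j\le r$. The orthogonal complement of these vectors in $H_+$ is the orthogonal sum of its intersections with the spaces $E(((k-1)\epsilon,k\epsilon])H$, $k\ge1$. Choose an orthonormal basis of each intersection, and assign to its members the midpoint of the corresponding interval as frequency. Take finitely many of these vectors as $g_{r+1},\dots,g_m$, enough to ensure $\dist(f,F)<\epsilon$ for $f\in\mathcal F$. Different intervals give orthogonal $V$-invariant subspaces, so $\|(V-\Lambda)|_F\|\le\epsilon/2$.

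\emph{Step 2: passage to $\cC$.} For $j>r$, choose $g_j^\nu\in\cC$ converging to $g_j$ in graph norm. For $j\le r$ we have $|\xi_j|=1$, so there are $w_\nu\in C(M)$ with $\|w_\nu\|_\infty\le1$ and $w_\nu\to\xi_j$ in $H$. With $\eta_\nu$ as in Section~\ref{sec:pf-transplant}, put
\[
g_j^\nu=\int_0^\infty\eta_\nu(t)e^{-i\lambda_jt}U^tw_\nu\,dt .
\]
Then
\[
\|g_j^\nu\|_\infty\le1,\qquad\|(V-i\lambda_j)g_j^\nu\|_\infty\le1/\nu,\qquad\|g_j^\nu-\xi_j\|_H\le\|w_\nu-\xi_j\|_H .
\]
Thus $g_j^\nu\to g_j$ in graph norm for every $j$. Orthonormalization changes all these functions by $o(1)$ in graph norm, and the first $r$ of them by $o(1)$ in $\cC$. For large $\nu$ we obtain an admissible family in $\cC$ that satisfies (b), and satisfies (a) for $j\le r$. Fix this family and call it $g_1,\dots,g_m$ again.

\emph{Step 3: flattening.} We spread each $g_j$ with $j>r$ over many functions of the same frequency. This device is familiar from the construction of uniformly bounded systems; compare \cite{OP}. For $N$ a power of two, the Rudin--Shapiro signs $\sigma_q=\pm1$ give a polynomial $P(\vartheta)=\sum_{q=1}^N\sigma_qe^{iq\vartheta}$ with $\|P\|_\infty\le\sqrt{2N}$ \cite{Rudin}. On the torus with angles $(\theta_{r+1},\dots,\theta_m,\vartheta)$ and frequencies $(\lambda_{r+1},\dots,\lambda_m,0)$, put
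\[
v_{jq}=e^{i\theta_j}\bigl(\sigma_qe^{iq\vartheta}-P(\vartheta)/N\bigr),\qquad r<j\le m,\quad1\le q\le N .
\]
These functions have mean zero and satisfy
\[
\begin{gathered}
Dv_{jq}=i\lambda_jv_{jq},\qquad\sum_qv_{jq}=0,\\
\langle v_{jq},v_{j'q'}\rangle=\delta_{jj'}(\delta_{qq'}-1/N),\qquad\langle v_{jq}^*,v_{j'q'}\rangle=0 .
\end{gathered}
\]
Replace $g_j$ by the $N$ functions $\psi_{jq}=L_\nu v_{jq}+N^{-1/2}g_j$, each with frequency $\lambda_j$. Together with $g_1,\dots,g_r$, they are asymptotically admissible as $\nu\to\infty$ at fixed $N$, and they are bounded in $\cC$. After orthonormalization,
\begin{align}
\|\psi_{jq}\|_\infty&\le1+N^{-1/2}\bigl(\sqrt2+\|g_j\|_\infty\bigr)+o(1),\notag\\
(V-i\lambda_j)\psi_{jq}&=N^{-1/2}(V-i\lambda_j)g_j+o(1)\quad\text{in }C(M).\label{eq:dilute}
\end{align}
So (a) holds if we take first $N$ and then $\nu$ large.

It remains to check that (b) persists. Since $N^{-1/2}\sum_q\psi_{jq}=g_j+o(1)$, the distances from $\mathcal F$ to the span increase by at most $o(1)$. Let $W$ be the linear map from the new span to the old one that sends $\psi_{jq}$ to $N^{-1/2}g_j$, fixes $\bm1,g_1,\dots,g_r$, and commutes with conjugation. It is a contraction by the Cauchy--Schwarz inequality. By \eqref{eq:dilute}, on the new span we have $V-\Lambda_{\rm new}=(V-\Lambda_{\rm old})W+o(1)$ in operator norm. Hence (b) holds for large $\nu$. \qed

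\section{Kernel construction}\label{sec:kernel}

The proof of Theorem~\ref{thm:main} uses Rokhlin towers and the Koopman eigenfunctions themselves. For estimates in $L^2$, band-pass filters and one kernel are enough.

\subsection{Construction of the compactified generator}

Let $p$ be a real, continuous, positive-definite kernel on $M$, with reproducing kernel Hilbert space $\cH$ and canonical map $\iota:\cH\to H$. Its integral operator $G=\iota\iota^*$ is real, positive, and of trace class. We assume that $G$ is injective, which is equivalent to density of $\iota\cH$ in $H$. A Gaussian kernel on $M\subset\R^d$ qualifies. No Markov or semigroup property is needed.

Fix $\tau>0$. For $k\ge1$, put
\[
I_k=((k-1)\tau,k\tau],\qquad c_k=(k-\tfrac12)\tau,\qquad\Pi_k=E(I_k).
\]
Let $(\phi_{k,j})_{j\ge1}$ be an orthonormal eigenbasis of $\Pi_kG\Pi_k$ on $\Pi_kH$, with eigenvalues $\gamma_{k,1}\ge\gamma_{k,2}\ge\dots>0$. Each band contains infinitely many of these \emph{modes}, by \eqref{eq:infinite}. Together they form a basis of $H_+$, and $\sum_{k,j}\gamma_{k,j}\le\tr G$. This step is a kernel version of spectral proper orthogonal decomposition \cite{TSC}, with the bands of \cite{vN}.

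List all modes in order of nonincreasing $\gamma_{k,j}$. \emph{Retain} the shortest initial segment for which the remaining $\gamma_{k,j}$ sum to at most $\tau^2/8$, and give each retained $\phi_{k,j}$ the frequency $c_k$. Process the other modes in stages $n=1,2,\dots$, starting from $k_0=0$.
\begin{enumerate}
\item Let $\chi_0$ be the first unused mode in the list, and let $k$ be its band.
\item Let $k_n$ be the least integer exceeding $k$, $k_{n-1}$, and $\tau^{-2}+1$. Put $m=4k_n^2$, and let $\chi_1,\dots,\chi_{m-1}$ be the first unused modes of band $k_n$.
\item Replace $\chi_0,\dots,\chi_{m-1}$ by the functions $m^{-1/2}\sum_{j=0}^{m-1}e^{2\pi iqj/m}\chi_j$, $0\le q<m$, and give each the frequency $c_{k_n}$.
\end{enumerate}
Every mode is eventually used, each stage is a unitary change of basis, and $k_n\to\infty$. Ordering the resulting basis of $H_+$ by frequency therefore defines a compactification $V_\tau$.

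\begin{theorem}\label{thm:kernel}
These operators satisfy \textup{(P1)--(P8)}. More precisely, for every $\tau>0$:
\begin{enumerate}[(i)]
\item $\|(V-i\omega_{l,\tau})\psi_{l,\tau}\|_H\le\tau$ for all $l$;
\item $\|(V-V_\tau)E_\tau([-1/\tau,1/\tau])\|\le\tau/2$;
\item $\|(U^t-e^{tV_\tau})f\|_H\le\frac12\tau|t|\,\|f\|_H+\tau\|f\|_\cH$ for all $f\in\cH$ and $t\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be the span of the retained family. The bands are orthogonal and $V$-invariant, so $\|(V-V_\tau)|_F\|\le\tau/2$. This gives (i) for the retained modes. It also gives (ii), since $c_{k_n}>1/\tau$ for every $n$. In a function created at stage $n$, the $\chi_0$ term contributes at most $m^{-1/2}k_n\tau=\tau/2$ to the residual. The rest of that function lies in band $k_n$ and has norm at most one, so it contributes at most $\tau/2$. This completes (i).

Let $Q$ be the orthogonal projection onto $F^\perp$. This space has an orthonormal basis consisting of the modes that were not retained and their conjugates. Hence $\|Q\iota\|^2\le\tr(QGQ)\le\tau^2/4$. Now \eqref{eq:duh2} gives (iii), and (P5) follows from density of $\iota\cH$.

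For (P6), let $V\xi=i\lambda\xi$ with $\lambda>0$ and $\|\xi\|_H=1$, and let $k=k(\tau)$ be the band containing $\lambda$. As $\tau\to0^+$, $\Pi_k$ converges strongly to $E(\{\lambda\})=\langle\xi,\cdot\rangle\xi$. Since $G$ is compact, $\Pi_kG\Pi_k$ converges in norm to $\langle\xi,G\xi\rangle\langle\xi,\cdot\rangle\xi$. Therefore $\gamma_{k,1}\to\langle\xi,G\xi\rangle>0$ and $|\langle\xi,\phi_{k,1}\rangle|\to1$. For small $\tau$ we have $\gamma_{k,1}>\tau^2/8$. Then $\phi_{k,1}$ is retained, and its frequency $c_k$ tends to $\lambda$.
\end{proof}

\subsection{Data-driven approximation}

Let $x_0\in M$ be a point whose continuous-time orbit averages converge weak-$*$ to $\mu$. Put $x_n=\Phi^{n\Delta t}(x_0)$ for $0\le n<N$, and let $\mu_N$ be the empirical measure of these points. Give $\mathbb C^N$ the normalized inner product, and let $\iota_N:\cH\to\mathbb C^N$ be the sampling map. Then $\iota_N\iota_N^*$ is the kernel matrix $\bm G_N=[p(x_m,x_n)/N]$. Take the discrete Fourier frequencies in $[-\pi/\Delta t,\pi/\Delta t)$, and let $\bm\Pi_{k,N}$ be the orthogonal projection onto those in $I_k$.

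\begin{proposition}\label{prop:data}
Suppose that no positive integer multiple of $\tau$ is a Koopman eigenfrequency; this excludes at most countably many $\tau$. If $\Delta t\to0$ and $N\Delta t\to\infty$, at any relative rate, then for every $k$,
\[
C_{k,N}:=\iota_N^*\bm\Pi_{k,N}\iota_N\longrightarrow C_k:=\iota^*\Pi_k\iota
\]
in operator norm on $\cH$.
\end{proposition}

\begin{proof}
By uniform continuity, $\mu_N\to\mu$ weak-$*$. Let $f\in C(M)$ have mean zero, and let $\sigma_N$ be its periodogram measure, with Fourier transform $\hat\sigma_N$. Thus $\sigma_N(I_k)$ is the squared norm of the filtered samples, and
\[
\hat\sigma_N(j\Delta t)=\frac1N\sum_{n=0}^{N-1}f^*(x_n)f(x_{(n+j)\bmod N}).
\]
If $j\ge0$ and $j\Delta t\to t$, then $j/N\to0$, and this expression tends to $\langle f,U^tf\rangle$. On the support of $\sigma_N$ we have $|e^{i\omega r}-1|\le|e^{i\omega\Delta t}-1|$ for $|r|\le\Delta t$. Moreover,
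\[
\int|e^{i\omega\Delta t}-1|^2\,d\sigma_N=2\re\bigl(\hat\sigma_N(0)-\hat\sigma_N(\Delta t)\bigr)\to0 .
\]
Hence $\hat\sigma_N(t)\to\langle f,U^tf\rangle$ for every $t$. The spectral measure of $f$ has no atoms at the endpoints of $I_k$, so L\'evy's continuity theorem gives $\sigma_N(I_k)\to\|\Pi_kf\|_H^2$. Both filters annihilate constants, so the mean-zero assumption can be dropped. By polarization, $C_{k,N}\to C_k$ in the weak operator topology.

For a finite-rank orthogonal projection $P$ on $\cH$, the Hilbert--Schmidt norms satisfy
\[
\|\iota_N(I-P)\|_{\rm HS}^2=\int\|(I-P)p(x,\cdot)\|_\cH^2\,d\mu_N(x)\to\|\iota(I-P)\|_{\rm HS}^2 .
\]
The limit is arbitrarily small for suitable $P$, while $P(C_{k,N}-C_k)P\to0$ in norm. Since the $\iota_N$ are uniformly bounded, the claim follows.
\end{proof}

The matrix $\bm\Pi_{k,N}\bm G_N\bm\Pi_{k,N}$ has the same nonzero eigenvalues as $C_{k,N}$, so its $j$th eigenvalue converges to $\gamma_{k,j}$. The spectral projections on $\cH$ for the corresponding eigenvalue clusters converge in norm. A unit eigenvector $h$ of $C_k$ with eigenvalue $\gamma>0$ gives the mode $\gamma^{-1/2}\Pi_k\iota h$, and the analogous formula gives the eigenvectors of the matrix. At fixed $\tau$, one limit thus takes the place of the iterated limits in \cite[Sections~4 and~5]{GV}.

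\section{Examples}\label{sec:examples}

\subsection{Compactification by Markov smoothing}

Let $G_\tau$ be a semigroup of trace-class Markov operators as in \cite[Section~3.1]{GV}. For $z>0$, put $S=(z^2-V^2)^{-1/2}E((0,\infty))$ and $S_\tau=S^{1/2}G_\tau S^{1/2}$. The operator $V_{z,\tau}$ of \cite{GV} is the compactification that acts on $H_+$ as $i(S_\tau^{-2}-z^2)^{1/2}$. Since $\sigma(V)=i\R$, it has no spectral pollution in the sense of \cite[Remark~2.3]{GV}. Its eigenpairs behave differently.

\begin{corollary}\label{cor:GV}
For every such semigroup and every $z>0$, the following hold.
\begin{enumerate}[(i)]
\item For every $\tau>0$, the eigenpairs of $V_{z,\tau}$ satisfy
\[
\sup_l\frac{\|(V-i\omega_{l,\tau})\psi_{l,\tau}\|_H}{(1+\omega_{l,\tau})^{1/2}}=\infty .
\]
\item There are real unitary operators $W_\tau$ fixing $\bm1$ such that $W_\tau V_{z,\tau}W_\tau^*$ satisfies \textup{(P1)--(P7)} and \textup{(P9)}.
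\end{enumerate}
\end{corollary}

\begin{proof}
Since $S_\tau$ is of trace class, $\sum_l(1+\omega_{l,\tau})^{-1}<\infty$. A finite supremum in (i) would therefore contradict Theorem~\ref{thm:basis}. By \cite[Theorem~3.5]{GV}, the $V_{z,\tau}$ satisfy (P5), so their frequencies satisfy \eqref{eq:D}. Apply Theorem~\ref{thm:main}(i), and let $W_\tau$ map the old eigenbasis to the new one.
\end{proof}

The statistic used in \cite{GV} to rank eigenpairs equals $\frac12\max_{|t|\le T}\|U^t\psi-e^{i\omega t}\psi\|_H^2$. For the operators in (ii), it tends to zero uniformly over all eigenpairs, for each $T$.

\subsection{Linear rotation on the torus}

Spurious eigenpairs of $V_{z,\tau}$ can occur at every fixed frequency. Consider the ergodic rotation of $\T^2$ with frequency vector $\alpha$, and let $G_\tau$ be the heat semigroup. A character $e^{im\cdot\theta}$ with $m\cdot\alpha>0$ is an eigenfunction of $V_{z,\tau}$ with frequency
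\[
\bigl((z^2+(m\cdot\alpha)^2)e^{2\tau|m|^2}-z^2\bigr)^{1/2}.
\]
Fix $\omega>0$, and choose $m_n\in\mathbb Z^2$ with $m_n\cdot\alpha\to0^+$. For large $n$, choose $\tau_n$ so that the displayed frequency equals $\omega$. Then $\tau_n\to0$ because $|m_n|\to\infty$, but the residual $\omega-m_n\cdot\alpha$ tends to $\omega$. So (P7) fails for $V_{z,\tau}$, even though the kernel commutes with the flow.

\subsection{Lorenz 63 system}

The standard Lorenz flow is mixing for its physical measure \cite{LMP}, so it has no nonconstant Koopman eigenfunctions. Take $M$ to be a forward-invariant absorbing ball. For every $\epsilon>0$, Theorem~\ref{thm:main} and \eqref{eq:duh1} nevertheless give an orthonormal basis of $L^2(\mu)$ consisting of continuous functions with
\[
|\psi_l(x)|\le1+\epsilon,\qquad|\psi_l(\Phi^tx)-e^{i\omega_lt}\psi_l(x)|\le\epsilon t
\]
for all $l$, all $x\in M$, and all $t\ge0$, where $|\omega_l|\to\infty$.

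The bound $1+\epsilon$ cannot be replaced by $1$. A continuous function with $\|\psi\|_\infty=\|\psi\|_H=1$ has modulus one everywhere on $X$. At the equilibrium at the origin, which belongs to $X$, its pointwise residual is then $|\omega|$.

\section{Conclusions}\label{sec:conclusions}

A Koopman generator can be approximated by operators with compact resolvent in such a way that no eigenpair is spurious and no true eigenpair is lost. For aperiodic flows, the only constraints on the spectra are that they become dense and that the resolvents are not Hilbert--Schmidt. Requiring continuous eigenfunctions of nearly unit modulus, with residual bounds along every orbit, adds no further constraint.

Two computational questions remain. The explicit construction of Section~\ref{sec:kernel} controls residuals only in $L^2$, and we have not given a data-driven algorithm for the bases with pointwise bounds. In addition, Proposition~\ref{prop:data} holds at fixed $\tau$ and gives no rate. A rule for choosing $\tau$ from the sample size is likely to need quantitative assumptions on the convergence of time averages.

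\end{document}
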